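# Exact Minimax Constants for Prediction in Stationary Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the prediction of the next state of a stationary $k$-state Markov chain from a trajectory of length $n$, under Kullback–Leibler loss and with no mixing condition. The minimax risk was known up to constant factors. We determine it to first order for all $2\le k=o(\sqrt n)$. It is asymptotic to $\log\log n/(en)$ for $k=2$, and to $C_kn^{-1}\log(n/k^2)$ for $k\ge3$. The constant $C_k$ is the value of a finite-dimensional extremal problem for phase-type distributions. It equals $(k-1)(k-2)/(2e)$ for $3\le k\le10$, exceeds this number for $k\ge18$, and is asymptotic to $k^2/2$. For reversible chains the constant is $(k-2)(k+1)/(4e)$ for every fixed $k\ge3$. All constants are attained by explicit predictors.

**Keywords:** Hitting Time, Laplace Approximation, Markov Chain, Minimax Risk, Phase-Type Distribution, Rule of Succession.

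## 1 Introduction

For the Markov prediction problem analyzed in Falahatgar et al. (2016) and Han, Jana and Wu (2023), we derive the leading constant of the minimax risk and construct predictors that attain it. Under logarithmic loss the maximum likelihood predictor can have infinite risk, since it gives probability zero to unseen transitions. The remedy goes back to Laplace's rule of succession, which integrates the likelihood instead of maximizing it. We integrate against weights that are nearly flat in the logarithms of the transition probabilities. We then average the resulting rule over the date at which the sample is taken to begin.

For independent observations on $k$ letters, the minimax version of Laplace's problem was studied by Cover (1972) and Krichevskiy (1998), among others. Braess and Sauer (2004) showed that the risk is asymptotic to $(k-1)/(2n)$.

Dependence changes even the rate. Falahatgar et al. (2016) obtained the order $\log\log n/n$ for two states. Hao, Orlitsky and Pichapati (2018), who did not impose stationarity, gave lower and upper constants that equal $1/(4e)$ and $8$ in this case. For $k\ge3$, Han et al. (2023) established the order $k^2n^{-1}\log(n/k^2)$ up to universal constants. For fixed $k$, their reduction to data compression yields the upper constant $\binom k2$. Bondaschi and Gastpar (2026) found leading constants in a different problem, in which many independent trajectories are observed. To our knowledge, the constant for a single trajectory was not known for any $k\ge2$.

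Our first goal is to find this constant. The compression bound turns out not to be sharp for any fixed $k$. For three states it is too large by the factor $3e$. It does become sharp as $k\to\infty$.

Our second goal is to identify least favorable chains. Han et al. (2023) obtained their lower bound by attaching one slow state to an unknown block of $k-1$ states. We allow $r$ slow states. A larger $r$ makes the time of entry into the block less variable, but leaves fewer unknown parameters. Our main result is that the best such compromise is least favorable among all chains.

Section 2 describes the setting. Section 3 introduces the predictors and states the results for $k\ge3$, and Section 4 evaluates the constant. Sections 5 and 6 treat two-state and reversible chains. Section 7 concludes. The proofs are in the Mathematical Appendix.

## 2 The Model and the Assumptions

We write $X_s^t=(X_s,\dots,X_t)$ and $X^t=X_1^t$. Logarithms are natural, $D(\cdot\|\cdot)$ is the Kullback–Leibler divergence and $I(\cdot\,;\cdot)$ is the mutual information. Distributions are row vectors, $\mathbf 1$ is a column of ones, and $1\{\cdot\}$ is an indicator. Throughout, $n$ is large and
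$$L\triangleq\log\log n,\qquad \eta\triangleq1/\log n,\qquad w\triangleq\lfloor n/\sqrt L\rfloor .$$

**Assumption 2.1.** $X_1,X_2,\dots$ is a Markov chain on $\{1,\dots,k\}$ with transition matrix $M$ and initial distribution $\pi$, where $\pi M=\pi$.

The chain may be reducible or periodic. A predictor $\widehat M$ maps $X^n$ to a distribution $\widehat M(\cdot|X^n)$. Its risk and the minimax risk are
$$\rho_n(\widehat M)\triangleq \mathbb E\,D\big(M_{X_n\cdot}\,\|\,\widehat M(\cdot|X^n)\big),\qquad R_{k,n}\triangleq\inf_{\widehat M}\sup_{(M,\pi)}\rho_n(\widehat M).$$
This is the definition of Han et al. (2023).

Let $N_{ij}(m)$ be the number of dates $t\le m$ with $(X_t,X_{t+1})=(i,j)$, and let $N_i(m)=\sum_jN_{ij}(m)$. Let $\tau_i=\inf\{t\ge1:X_t=i\}$. With $H_i^+$ the number of steps needed to return to $i$, define
$$g_i\triangleq \frac{n}{\mathbb E_i\min(H_i^+,n)}\in[1,n].$$
This number measures how many visits to $i$ the sample contains once $i$ has been reached.

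## 3 Minimax Prediction with Three or More States

### 3.1 The Class of Window Predictors

Given a sequential rule $q(\cdot|x^t)$, we define its *window predictor* by
$$\widehat M(\cdot|X^n)\triangleq\frac1w\sum_{m=n-w+1}^{n}q(\cdot|X_{n-m+1}^n).\tag{3.1}$$
For $k\ge3$ we integrate the likelihood against independent Dirichlet$(\eta,\dots,\eta)$ weights on the rows of $M$. This gives
$$q(j|X^t)=\frac{N_{ij}(t-1)+\eta}{N_i(t-1)+k\eta},\qquad i=X_t.\tag{3.2}$$
Han et al. (2023), following Yang and Barron (1999), averaged the add-one rule over all suffixes. We use a short window and a small $\eta$.

### 3.2 Discussion about the Approach

The following description is informal. Suppose that the chain enters, for the first time, a set of $b$ states within which it moves quickly for a long time. Learning the $b(b-1)$ parameters of this set costs about $\binom b2\log n$ in cumulative loss. Nearly all of this is paid within $o(n)$ steps of the entry. The risk at date $n$ is therefore this cost times the density of the entry date at $n$.

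The short window discards the cost of earlier entries. The small $\eta$ makes the cost of unused transitions negligible.

The remaining states generate the entry date. A *sub-generator* is a square matrix $G$ with nonnegative off-diagonal entries and $G\mathbf 1\le0$. A random variable $T$ is *phase-type of order $r$* if $\mathbb P(T>t)=\alpha e^{tG}\mathbf 1$ for a probability vector $\alpha$ and an invertible $r\times r$ sub-generator $G$. Lower orders are included, since one can add phases that are never entered. Set $a_0\triangleq0$ and
$$a_r\triangleq\sup_{T,\,t>0}\frac{t\,\mathbb P(T>t)}{\mathbb ET}=\sup_{\alpha,G}\frac{\alpha e^{G}\mathbf 1}{\alpha(-G)^{-1}\mathbf 1},\qquad C_k\triangleq\max_{1\le r\le k-2}\binom{k-r}{2}a_r.\tag{3.3}$$
Thus $a_r$ is the best constant in Markov's inequality for phase-type laws of order $r$.

### 3.3 Asymptotic Results

We begin with a bound for each individual chain.

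**Proposition 3.1.** *Fix $k$. Uniformly over all chains satisfying Assumption 2.1, the predictor (3.1)–(3.2) satisfies*
$$\rho_n(\widehat M)\le\frac1{2w}\sum_{i=1}^k\psi_i\,\mathbb P(n-w<\tau_i\le n)+O\Big(\frac{L^{3/2}}n\Big),$$
*where $\psi_i\triangleq\sum_j\log(1+g_iM_{ij})-\log(1+g_i)$.*

**Theorem 3.1.** *For every fixed $k\ge3$,*
$$R_{k,n}=(C_k+o(1))\frac{\log n}{n},$$
*and the predictor (3.1)–(3.2) attains this value.*

The next result lets $k$ grow. It covers the whole range $k=o(\sqrt n)$.

**Theorem 3.2.** *For every sequence $k=k_n$ with $3\le k=o(\sqrt n)$,*
$$R_{k,n}=(1+o(1))\frac{C_k}{n}\log\frac n{k^2}.$$
*If $k\to\infty$, then $C_k$ may be replaced by $k^2/2$. In that case the value is attained by averaging the add-$\frac12$ rule over all suffixes.*

## 4 Evaluation of the Constant

Let $\varphi=(1+\sqrt5)/2$.

**Proposition 4.1.** *We have $a_1=1/e$ and $a_2=\varphi^3e^{-\varphi}/2=0.4199\ldots$. For all $r\ge1$,*
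$$\max_{x>0}\ \frac xr\,e^{-x}\sum_{l=0}^{r-1}\frac{x^l}{l!}\ \le\ a_r\ \le\ (r+1)^{-1/r}.\tag{4.1}$$
*Moreover, $a_r\to1$.*

**Corollary 4.1.** *(i) $C_k=(k-1)(k-2)/(2e)$ for $3\le k\le10$. (ii) $C_k>(k-1)(k-2)/(2e)$ for $k\ge18$. (iii) $C_k\sim k^2/2$ as $k\to\infty$.*

In particular, $R_{3,n}\sim\log n/(en)$. For $k\ge18$, a single slow state is not least favorable.

The lower bound in (4.1) comes from the Erlang distribution, which is the least variable phase-type law of its order [cf. Aldous and Shepp (1987)]. We conjecture that this bound equals $a_r$ for all $r$, but we have proved it only for $r\le2$. For $k\ge11$ we therefore know $C_k$ through (3.3) and (4.1), and not in closed form. None of our theorems depends on the conjecture.

## 5 Models with Two States

With two states there is no room for both a slow state and a block with unknown internal transitions. The risk comes instead from the unknown length of the first sojourn in a state.

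Suppose that $N$ transitions from the current state have been observed, and that $S$ of them were switches. We predict a switch with probability
$$\hat p=\begin{cases}\dfrac1{(N+2)\log n},&\text{if }S=0\text{ and }N\le n/L,\\[2mm]\dfrac{S+1}{N+2},&\text{otherwise.}\end{cases}\tag{5.1}$$
This is a variant of the hybrid rules of Falahatgar et al. (2016) and Hao et al. (2018).

**Theorem 5.1.** *We have $R_{2,n}=(1+o(1))\log\log n/(en)$, and the window predictor of (5.1) attains this value.*

## 6 Models with Reversible Transitions

**Assumption 6.1.** $\pi_iM_{ij}=\pi_jM_{ji}$ for all $i,j$.

Let $R^{\rm rev}_{k,n}$ be the minimax risk under Assumptions 2.1 and 6.1. Each completed excursion from $i$ now gives two observations on row $i$: its first step and its reversed last step.

Write $K_{ij}=N_{ij}+N_{ji}$. Let $u(i)=X_{\tau_i-1}$ be the state from which $i$ is first entered. Terms involving $u(i)$ are omitted when $i=X_1$ or $i$ is not visited. We use
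$$q(j|X^t)=\frac{K_{ij}(t-1)-1\{j=u(i)\}+\eta}{2N_i(t-1)+k\eta},\qquad i=X_t.\tag{6.1}$$
Without the correction for the first entry, and after renormalization, this is the edge-reinforced rule of Diaconis and Rolles (2006).

**Theorem 6.1.** *For every fixed $k\ge3$,*
$$R^{\rm rev}_{k,n}=\Big(\frac{(k-2)(k+1)}{4e}+o(1)\Big)\frac{\log n}n,$$
*and the window predictor of (6.1) attains this value. The same holds if the chains are also required to be irreducible.*

For large $k$, reversibility thus reduces the constant by a factor close to $2e$. The number of parameters accounts only for the factor $2$.

## 7 Conclusions

We have determined the first-order minimax prediction risk for stationary Markov chains with $2\le k=o(\sqrt n)$ states, and for reversible chains with a fixed number of states. In contrast to the independent case, the constant depends on how precisely a chain can time its first visit to a set of states. The evaluation of $a_r$ for $r\ge3$ remains open. The conjecture in Section 4 would give $C_k$ explicitly for all $k$.

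## A Mathematical Appendix

### A.1 Additional Notation

Unless stated otherwise, implied constants depend only on $k$. We construct the chain from $X_1$ and independent stacks. Stack $i$ is an i.i.d. sequence with law $M_{i\cdot}$, and it lists the successive moves from $i$.

Let $H_j=\tau_j-1$, $\tau_B=\min_{i\in B}\tau_i$ and
$$h(i,j)\triangleq\mathbb E_i\min(H_j/n,1).$$
By the strong Markov property, $h$ satisfies the triangle inequality.

Write $(c)_N=c(c+1)\cdots(c+N-1)$ and $d(s,\mu)=s\log(s/\mu)-s+\mu$. The inequality $\log x\le x-1$ gives $d(s,\mu)\ge(\sqrt s-\sqrt\mu)^2$.

For a rule $q$, let $Q_m=\prod_{t\le m}q(X_{t+1}|X^t)$. Its cumulative risk is
$$\Delta(m)\triangleq\sum_{t\le m}\mathbb E\,D\big(M_{X_t\cdot}\|q(\cdot|X^t)\big)=\mathbb E\Big[\sum_{i,j}N_{ij}(m)\log M_{ij}-\log Q_m\Big].$$

### A.2 Preliminary Lemmas

Part (ii) of the first lemma is standard; see Norris, Peres and Zhai (2017) for bounds of this type.

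**Lemma A.1.** *(i) The window predictor has risk at most $[\Delta(n)-\Delta(n-w)]/w$. This holds for any window length $1\le w\le n$. (ii) For each set $B$, $\mathbb P(\tau_B=t)$ is nonincreasing in $t$, and hence is at most $1/t$.*

*Proof.* Part (i) follows from the convexity of $D$, because $X_{n-m+1}^n$ has the law of $X^m$. For (ii), the event $\{\tau_B=t+1\}$ implies $X_2,\dots,X_t\notin B$ and $X_{t+1}\in B$. By stationarity, the latter event has probability $\mathbb P(\tau_B=t)$. ∎

**Lemma A.2.** *Let $S_t$ be the partial sums of i.i.d. Bernoulli$(p)$ variables. Then $\mathbb E\max_{t\le n}d(S_t,tp)=O(L)$ uniformly in $p$. Consequently, for $m\le n$,*
$$\mathbb E\,d\big(N_{ij}(m),N_i(m)M_{ij}\big)=O(L).\tag{A.1}$$

*Proof.* We use peeling, as in Garivier and Cappé (2011). Assume $p>0$. For every $\lambda$, the process $\exp\{\lambda S_t-tp(e^\lambda-1)\}$ is a supermartingale.

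Suppose that $d(S_t,tp)>x$ for some $t\in[s,2s)$. Then $d(S_t/t,p)>x/(2s)$. Hence there is a positive root $z$ of $d(z,p)=x/(2s)$ between $p$ and $S_t/t$. For $\lambda=\log(z/p)$, the exponent of the supermartingale at $t$ is at least $t\,d(z,p)\ge x/2$.

There are at most two roots, so the maximal inequality bounds the probability of this event by $2e^{-x/2}$. Summing over dyadic $s\le n$ gives the tail bound $2(1+\log_2n)e^{-x/2}$. Integration proves the first claim. Applying it to stack $i$ gives (A.1). ∎

**Lemma A.3.** *For $m\le n$, $0<\delta\le1$, $y>0$ and $j\ne i$:*

*(i) $\mathbb EN_i(n)\le2g_i$;*

*(ii) $\mathbb P(\tau_i\le m-\delta n,\ N_i(m)\le y)\le y/(\delta g_i)$;*

*(iii) $g_iM_{ij}\max\{h(i,j),h(j,i)\}\le1$.*

*Proof.* Let $\xi_1,\xi_2,\dots$ be the lengths of the successive excursions from $i$, truncated at $n$. If the chain supplies only finitely many excursions, continue with independent copies. The $\xi_l$ are i.i.d. with mean $n/g_i$.

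(i) $N_i(n)$ is at most the first index at which the partial sums of the $\xi_l$ reach $n$. The sum at that index is at most $2n$. Apply Wald's identity.

(ii) The event implies $\sum_{l\le y}\xi_l\ge\delta n$. Apply Markov's inequality.

(iii) Assume $M_{ij}>0$. Conditioning on the first step from $i$ gives $1/g_i\ge M_{ij}h(j,i)$. Next, start at $i$ and let $\sigma$ be the index of the first excursion whose first step goes to $j$. Then $\min(H_j,n)\le\sum_{l\le\sigma}\xi_l$ and $\mathbb E\sigma=1/M_{ij}$. Wald's identity gives the bound for $h(i,j)$. ∎

**Lemma A.4.** *For $n/2\le m\le n$,*
$$\mathbb E\big|\log(1+N_{ij}(m))-1\{\tau_i\le m\}\log(1+g_iM_{ij})\big|=O(L).$$
*The same bound holds with $N_i(m)$ and $g_i$ in place of $N_{ij}(m)$ and $g_iM_{ij}$.*

*Proof.* Since $d(s,\mu)\ge(\sqrt s-\sqrt\mu)^2$, we have
$$|\log(1+s)-\log(1+\mu)|\le\log(2+2d(s,\mu)).$$
By (A.1), we may therefore replace $N_{ij}$ by $N_iM_{ij}$. On $\{\tau_i>m\}$ the difference then vanishes. On $\{\tau_i\le m\}$ it is at most $|\log(N_i/g_i)|$, which is at most $\log n$. The same is true for the second claim.

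Take $\delta=1/\log n$. By Lemma A.1(ii), $\mathbb P(m-\delta n<\tau_i\le m)=O(\delta)$. Lemma A.3(i)–(ii) then shows that $\delta^2\le N_i/g_i\le1/\delta$ on $\{\tau_i\le m\}$, outside an event of probability $O(\delta)$. The expectation is thus at most $2L+O(1)$. ∎

The next lemma describes an arbitrary sequence of chains on the time scale $n$. Its second step is a resolvent form of the structure theory of Doob (1942). We use the following consequence of the classification in Flor (1969): a nonnegative idempotent matrix of rank $r\ge1$ factors as $A\Lambda$, where $A$ and $\Lambda$ are nonnegative and $\Lambda A=I_r$.

**Lemma A.5.** *Fix $k$, and take a chain satisfying Assumption 2.1 for each $n$. Every subsequence has a further subsequence along which, for some partition of the states into $J$ classes, the following hold.*

*(i) If $i$ and $j$ lie in different classes, then $g_iM_{ij}$ is bounded.*

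*(ii) For each class $B$ there is a continuous function $f_B$ with $tf_B(t)\le a_{J-1}$ such that, for $\tau=\tau_B$ and for $\tau=\tau_i$ with $i\in B$,*
$$\mathbb P(sn<\tau\le tn)\to\int_s^tf_B\quad(0<s<t),\qquad \frac nw\,\mathbb P(n-w<\tau\le n)\to f_B(1).$$

*Proof.* Pass to a subsequence along which every $h(i,j)$ converges. Write $i\sim j$ if both $h(i,j)$ and $h(j,i)$ tend to zero. This is an equivalence relation, and we use its classes. Part (i) follows from Lemma A.3(iii). For part (ii), fix a class $B$ and a state $i\in B$.

*Step 1: a limiting resolvent of rank at most $J-1$.* Let $P_n$ and $\mu_n$ be the restrictions of $M$ and $\pi$ to the states other than $i$. For $\lambda>0$, put $\theta=n/(n+\lambda)$ and
$$U_n(\lambda)=\big(\lambda I+n(I-P_n)\big)^{-1}=\frac1{n+\lambda}\sum_{t\ge0}\theta^tP_n^t .$$
Row $x$ of $\lambda U_n(\lambda)$ is nonnegative and has sum $1-\mathbb E_x\theta^{H_i}$. We also have the resolvent identity
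$$U_n(\lambda)-U_n(\lambda')=(\lambda'-\lambda)U_n(\lambda)U_n(\lambda').\tag{A.2}$$
The $U_n$ are therefore locally bounded and equicontinuous. Along a further subsequence, $\mu_n\to\mu$ and $U_n(\lambda)\to U(\lambda)$ for all $\lambda>0$. The limits commute and satisfy (A.2).

If $x\sim i$, then row $x$ of $U(\lambda)$ is zero. Suppose that $x\sim y$ and $x,y\ne i$. The strong Markov property gives
$$U_n(\lambda)_{x\cdot}=e_n+\mathbb E_x[\theta^{H_y};H_y<H_i]\;U_n(\lambda)_{y\cdot},$$
where $e_n\ge0$ has total mass at most $(1-\mathbb E_x\theta^{H_y})/\lambda\to0$. So row $x$ of $U(\lambda)$ is a multiple of row $y$. It follows that $U(\lambda)$ has rank at most $J-1$.

*Step 2: a reduced generator.* Let $\Pi$ be a limit point of $\lambda U(\lambda)$ as $\lambda\to\infty$. By (A.2), $\Pi U(\lambda)=U(\lambda)\Pi=U(\lambda)$. Any two limit points therefore satisfy $\Pi=\Pi\Pi'=\Pi'$. Thus $\lambda U(\lambda)\to\Pi$, where $\Pi$ is substochastic and idempotent, with rank $r\le J-1$.

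If $r=0$, then $U=0$ and $H_i/n\to0$ in probability. In this case we take $f_B=0$ and go to Step 4.

Otherwise factor $\Pi=A\Lambda$ as above, and rescale the factors so that $\Lambda\mathbf 1=\mathbf 1$. Then $A\mathbf 1=\Pi\mathbf 1\le\mathbf 1$. The matrices $V(\lambda)=\Lambda U(\lambda)A$ satisfy (A.2), and $\lambda V(\lambda)\to I_r$. Hence $V(\lambda)=(\lambda I-G)^{-1}$, where
$$G=\lim_{\lambda\to\infty}\lambda\big(\lambda V(\lambda)-I\big).$$
Since $\lambda V(\lambda)$ is substochastic, $G$ is a sub-generator.

Put $\nu=\mu A$. As $U=AV\Lambda$, we obtain
$$1-\mathbb E\theta^{H_i}=\lambda\mu_nU_n(\lambda)\mathbf 1\ \to\ \lambda\nu V(\lambda)\mathbf 1=\lambda\int_0^\infty e^{-\lambda t}\,\nu e^{tG}\mathbf 1\,dt .$$
The continuity theorem for Laplace transforms gives $\mathbb P(\tau_i>tn)\to\nu e^{tG}\mathbf 1$ for every $t>0$.

*Step 3: stationarity.* We have $\mu_nP_n\le\mu_n$, so $\lambda\mu U(\lambda)\le\mu$. Multiplying on the right by $A$ gives $\lambda\nu V(\lambda)\le\nu$. Therefore $\beta\triangleq-\nu G\ge0$.

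The limiting density is $f_B(t)=\beta e^{tG}\mathbf 1$, and its integral is at most one. If $\beta=0$, then $f_B=0$. Otherwise, let $T$ be the lifetime of the process with sub-generator $G$ and initial law $\beta/(\beta\mathbf 1)$. Then
$$f_B(t)=(\beta\mathbf 1)\,\mathbb P(T>t),\qquad(\beta\mathbf 1)\,\mathbb ET\le1 .$$
Since $\mathbb ET<\infty$, deleting the unreachable phases leaves an invertible sub-generator. Hence $tf_B(t)\le a_r\le a_{J-1}$.

*Step 4: conclusion.* For $j\in B$ and $0<\delta<1$,
$$\mathbb P(\tau_B<\infty,\ \tau_j-\tau_B>\delta n)\le\max_{x\in B}h(x,j)/\delta\to0 .$$
So all the times $\tau$ in the statement share the same limit, which proves the first convergence.

By Lemma A.1(ii), the average of $\mathbb P(\tau=t)$ over $(n-w,n]$ eventually lies between its averages over $(n,(1+\delta)n]$ and $((1-2\delta)n,(1-\delta)n]$. Let $n\to\infty$ and then $\delta\to0$. The continuity of $f_B$ gives the second convergence. ∎

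The last lemma is a version of the lower bounds on redundancy in Davisson (1983) and Han et al. (2023). We prove it because we need the leading constant.

**Lemma A.6.** *For each $b\ge2$ there is a random $b\times b$ stochastic matrix $\Theta$ with the following property. If $Y$ is a chain with transition matrix $\Theta$ started at state $1$, then for $\ell\ge4$,*
$$I(\Theta;Y^{\ell+1})\ge\binom b2\log\frac{\ell}{128\pi e\,b^2}.$$

*Proof.* Set $\Theta_{ij}=(1+z_{ij}-z_{i,j-1})/b$, where $z_{i0}=z_{ib}=0$ and the other $z_{ij}$ are independent and uniform on $[0,1/2]$. All entries lie in $[1/(2b),3/(2b)]$. The first $b-1$ columns have differential entropy $-b(b-1)\log(2b)$.

Estimate row $i$ by the empirical law of the first $\lceil\ell/(4b)\rceil$ moves from $i$. If fewer moves were observed, use the uniform law.

The number of observed moves from $i$ stochastically dominates a Binomial$(\ell-1,1/(2b))$ variable. By Chebyshev's inequality, the second case has probability at most $32b/\ell$. In that case the squared error of the row is at most $1/(4b)$. The mean squared error of the row is thus at most $4b/\ell+8/\ell\le8b/\ell$.

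Averaged over the $b(b-1)$ free entries, the mean squared error is at most $16/\ell$. The Gaussian maximum entropy bound shows that their conditional entropy is at most $\binom b2\log(32\pi e/\ell)$. Subtracting the two entropies proves the claim. ∎

### A.3 Proofs of Results in Section 3

#### A.3.1 Proof of Proposition 3.1

Let $\eta/2\le c\le k\eta$ and $1\le N\le n$. Then $(c)_N=c\,(N-1)!\prod_{1\le l<N}(1+c/l)$, and the product is bounded. Stirling's formula gives
$$\log(c)_N=N\log N-N-\tfrac12\log(1+N)+O(L).\tag{A.3}$$
This also holds for $N=0$.

For the rule (3.2) we have $Q_m=\prod_i\big[\prod_j(\eta)_{N_{ij}}\big]/(k\eta)_{N_i}$, with the counts evaluated at $m$. We obtain a Laplace approximation that holds uniformly over all paths:
$$\log Q_m=\sum_{i,j}N_{ij}\log\frac{N_{ij}}{N_i}-\frac12\Big[\sum_{i,j}\log(1+N_{ij})-\sum_i\log(1+N_i)\Big]+O(L).$$
By (A.1),
$$0\le\mathbb E\sum_{i,j}N_{ij}\log\frac{N_{ij}}{N_iM_{ij}}=\sum_{i,j}\mathbb E\,d(N_{ij},N_iM_{ij})=O(L).\tag{A.4}$$
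Lemma A.4 now gives $\Delta(m)=\frac12\sum_i\psi_i\mathbb P(\tau_i\le m)+O(L)$ for $n/2\le m\le n$. Apply Lemma A.1(i). ∎

#### A.3.2 Proof of Theorem 3.1

*Upper bound.* Take any sequence of chains, and pass to a subsequence as in Lemma A.5. By part (i) of that lemma, $\psi_i\le(|B|-1)\log n+O(1)$ for $i\in B$. The $O(1)$ term may depend on the sequence. Proposition 3.1 and Lemma A.5(ii) give
$$\limsup\frac{n\rho_n(\widehat M)}{\log n}\le\sum_B\binom{|B|}2f_B(1)\le\binom{k-J+1}2a_{J-1}\le C_k .$$
The second inequality holds because, by convexity, $\sum_B\binom{|B|}2$ is largest when all classes but one are singletons. For $J=1$ and $J=k$ the resulting bound is zero.

Now choose chains that nearly maximize the risk, and start from a subsequence that realizes the upper limit. This proves the bound for the maximal risk.

*Lower bound.* We extend the embedding of Han et al. (2023). Fix $r\le k-2$, a phase-type variable $T$ of order $r$ with parameters $(\alpha,G)$, and $\varepsilon\in(0,1)$. Divide the states into $r$ slow states and a block of $b=k-r$ states. Draw $\Theta$ as in Lemma A.6, and define the chain as follows.

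- Among the slow states it moves according to $I+G/n$. With the remaining probabilities $-G\mathbf 1/n$, it jumps to state $1$ of the block.
- From a block state it jumps to the slow states with probability $\gamma=1/(\varepsilon n)$, and lands according to $\alpha$. Otherwise it moves according to $\Theta$.

A cycle through both sets has mean length $n(\mathbb ET+\varepsilon)$. The stationary law on the slow states is therefore $\alpha(-G)^{-1}/(\mathbb ET+\varepsilon)$, for every $\Theta$.

Let $E_\ell$ be the event that $X_1,\dots,X_{n-\ell}$ are slow states and the last $\ell$ states lie in the block. Then
$$\mathbb P(E_\ell)=\frac{\alpha(I+G/n)^{n-\ell-1}\mathbf 1}{n(\mathbb ET+\varepsilon)}\,(1-\gamma)^{\ell-1}.$$
Given $E_\ell$, the slow part of the path carries no information on $\Theta$, and the block part is distributed as $Y^\ell$. The next state is slow with probability $\gamma$, again independently of $\Theta$. The Bayes risk therefore satisfies
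$$R_{k,n}\ge I(\Theta;X_{n+1}|X^n)\ge\sum_{\ell\le\varepsilon^2n}\mathbb P(E_\ell)(1-\gamma)\,I(\Theta;Y_{\ell+1}|Y^\ell).\tag{A.5}$$
In this range $(1-\gamma)^\ell\ge1-\varepsilon$. The chain rule and Lemma A.6 yield
$$R_{k,n}\ge\frac{(1-\varepsilon)\,\alpha(I+G/n)^n\mathbf 1}{n(\mathbb ET+\varepsilon)}\binom{k-r}2\log\frac{\lfloor\varepsilon^2n\rfloor}{128\pi e\,k^2}.\tag{A.6}$$
This holds for all $k\ge r+2$ once $n$ exceeds a number depending only on $G$ and $\varepsilon$.

As $n\to\infty$, $\alpha(I+G/n)^n\mathbf 1\to\mathbb P(T>1)$. Let $\varepsilon\to0$, and take the supremum over $T$ and $r$. ∎

#### A.3.3 Proof of Theorem 3.2

By passing to subsequences and using Theorem 3.1, we may assume that $k\to\infty$. By Corollary 4.1(iii), it suffices to prove the result with $k^2/2$ in place of $C_k$.

For each fixed $r$, (A.6) gives
$$\liminf\frac{nR_{k,n}}{(k^2/2)\log(n/k^2)}\ge a_r ,$$
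and $a_r\to1$ by Proposition 4.1.

The upper bound is the compression bound, applied to the rule of Krichevsky and Trofimov (1981). This is (3.2) with $\frac12$ in place of $\eta$. In the rest of this proof the implied constants are absolute.

Since $\log(\frac12)_N=N\log N-N+O(1)$, the contribution of row $i$ to $\sum_{i,j}N_{ij}\log M_{ij}-\log Q_n$ is at most
$$\log\frac{(k/2)_{N_i}}{(1/2)_{N_i}}+O(k)=\sum_{l=0}^{N_i-1}\log\Big(1+\frac{k-1}{2l+1}\Big)+O(k)\le\frac{k-1}2\log\Big(1+\frac{N_i}k\Big)+O(k).$$
For the last step, the terms with $l<k$ sum to at most $\sum_{l<k}\log(3k/(l+1))=O(k)$. Each later term is at most $\frac{k-1}2\log(1+1/l)$.

By concavity, $\Delta(n)\le\binom k2\log(1+n/k^2)+O(k^2)$. Apply Lemma A.1(i) with window length $n$, and recall that $n/k^2\to\infty$. ∎

### A.4 Proofs of Results in Section 4

#### A.4.1 Proof of Proposition 4.1

The lower bound in (4.1) comes from the sum of $r$ independent standard exponential variables. It tends to one by the law of large numbers. For $r=1$ every phase-type law is exponential, so $a_1=\max_xxe^{-x}=1/e$.

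For the upper bounds, note that the property "$t\,\mathbb P(T>t)\le a\,\mathbb ET$ for all $t$" is preserved by scaling and by mixtures.

The steepest increase property states that $f(t)/t^{r-1}$ is nonincreasing for every phase-type density $f$ of order $r$ [O'Cinneide (1999), Yao (2002); see also He et al. (2019)]. Hence $f$ is a scale mixture of the density $rv^{r-1}$ on $[0,1]$. For this density the ratio equals
$$\frac{r+1}r\max_{0\le v\le1}v(1-v^r)=(r+1)^{-1/r}.$$

For $r=2$, the matrix $G$ has real eigenvalues $-\lambda_2\le-\lambda_1<0$, and $G+\lambda_2I$ is nonnegative. Moreover,
$$e^{tG}=\Big(\int_{\lambda_2}^\infty te^{-st}ds\Big)I+\Big(\int_0^1te^{-(\lambda_1+s(\lambda_2-\lambda_1))t}ds\Big)(G+\lambda_2I).$$
The density $\alpha e^{tG}(-G\mathbf 1)$ is thus a scale mixture of $te^{-t}$. Therefore $a_2=\max_xx(1+x)e^{-x}/2$, and the maximum is attained at $x=\varphi$. ∎

#### A.4.2 Proof of Corollary 4.1

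(i) The ratio $\binom{k-r}2/\binom{k-1}2$ is nondecreasing in $k\ge r+2$, so it suffices to check that $r=1$ is optimal for $k=10$. That term equals $36/e>13.24$. The terms with $r=2,3,4$ are at most
$$28a_2<11.8,\qquad21\cdot4^{-1/3}<13.23,\qquad15\cdot5^{-1/4}<10.1 .$$
The remaining terms are at most $10$.

(ii) The term $r=2$ exceeds the term $r=1$ when $ea_2>(k-1)/(k-3)$. This holds for $k\ge18$, since $ea_2>1.14>17/15$.

(iii) We have $\binom{k-r}2a_r\le C_k\le\binom k2$ for each fixed $r$, and $a_r\to1$. ∎

### A.5 Proof of Theorem 5.1

*Upper bound.* Fix a state $i$ and let $i'$ be the other state. Put $p=M_{ii'}$ and $p'=M_{i'i}$. Let $S_m$ be the number of switches among the first $m$ entries of stack $i$. Let $D_m$ be the binary divergence from $p$ to the value of (5.1) at $(N,S)=(m,S_m)$.

The contribution of state $i$ to $\Delta(n)-\Delta(n-w)$ is
$$\mathbb E\sum_{m=0}^{n-1}D_m\,1\{N_i(n-w)\le m<N_i(n)\}.$$
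We split the terms into three groups. We use the bound $D(p\|\hat p)\le p\log(p/\hat p)+2\hat p$, valid for $\hat p\le1/2$.

*(a) $S_m=0$ and $m\le n/L$.* Visit number $m+1$ occurs at date $\tau_i+m$, and $\tau_i$ is independent of stack $i$. For $t\ge3$,
$$\mathbb P(\tau_i=t)=\pi_{i'}p'(1-p')^{t-2}\le\frac{\pi_{i'}}{e(t-2)} .$$
Hence $\mathbb P(n-w<\tau_i+m\le n)\le(1+o(1))\pi_{i'}w/(en)$. Using $\log x\le x$, we also have
$$\sum_{m\le n/L}\mathbb E[D_m;S_m=0]\le\sum_{m<n}(1-p)^m\Big[pL+p^2(m+2)+\frac2{(m+2)\log n}\Big]\le L+O(1).$$
Summed over both states, this group contributes at most $(1+o(1))wL/(en)$.

*(b) $S_m=0$ and $m>n/L$.* Here
$$\mathbb E[D_m;S_m=0]\le e^{-pm}p^2(m+2)+\frac2{m+2}=O(1/m).$$
This group contributes $O(\log L)$.

*(c) $S_m\ge1$.* We may assume $p>0$. The chi-squared bound on the divergence gives
$$D_m\le\frac{(|S_m-mp|+1)^2}{m+2}\Big(\frac1{S_m+1}+\frac1{m-S_m+1}\Big).$$
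Standard binomial moment bounds give $\|S_m-mp\|_8^2=O(1+mp)$ and $\|(S_m+1)^{-1}\|_4=O((1+mp)^{-1})$. The analogous bounds hold for $m-S_m$. When $mp\le1$ we also have $\mathbb ES_m^4=O(mp)$. Together these yield
$$\|D_m1\{S_m\ge1\}\|_2=O\big(m^{-1}\min(1,\sqrt{mp})\big).$$
Let $x$ be a power of two. By the Cauchy–Schwarz inequality, the indices $x\le m<2x$ contribute
$$O\big(\min(1,\sqrt{xp})\,\mathbb P(F_x)^{1/2}\big),\qquad F_x=\{N_i(n-w)<2x,\ N_i(n)>x\}.$$
The sum over $x\le1/p$ is $O(1)$. So is the sum over $x\ge g_i$, since $\mathbb P(F_x)\le2g_i/x$ by Lemma A.3(i). For $1/p<x<g_i$, Lemma A.3(ii)–(iii) gives
$$\mathbb P(F_x)\le\frac{8x}{g_i}+\mathbb P(\tau_i>n/4)\le\frac{8x}{g_i}+8h(i',i)\le\frac{8x}{g_i}+\frac8{g_ip}.$$
There are at most $1+\log_2(g_ip)$ such values of $x$, so they also contribute $O(1)$.

Since $wL/n\sim\sqrt L$, groups (b) and (c) are negligible. Lemma A.1(i) gives the upper bound.

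*Lower bound.* We use the single-switch paths of Falahatgar et al. (2016) and a geometric grid as in Hao et al. (2018). Let $M_{12}=1/n$ and $M_{21}=p$, where
$$p\in\{(\log n)^{-l}:1\le l\le\kappa\},\qquad\kappa=\lfloor(\log n)/L\rfloor-1 .$$
Then $p\ge(\log n)/n$, so $\pi_1\to1$ uniformly over the grid.

For $1\le\ell<n$, the path $1^{n-\ell}2^\ell$ has probability at least $\pi_1(1-p)^{\ell-1}/(en)$. Let $\hat p_\ell$ be the switch probability that a given predictor assigns after this path. Its risk is at least
$$\frac{\pi_1}{en}\sum_{\ell<n}(1-p)^{\ell-1}D(p\|\hat p_\ell)=\frac{\pi_1}{en}\,D(\mu_p\|\hat\mu).$$
Here $\mu_p$ is the law of a geometric$(p)$ variable truncated at $n$, and $\hat\mu$ is the law on $\{1,\dots,n\}$ with hazards $\hat p_\ell$.

The intervals $I_p=[p^{-1}(\log n)^{-1/2},\,p^{-1}(\log n)^{1/2})$ are disjoint and contained in $[1,n)$. Also, $\mu_p(I_p)\to1$ uniformly. For some $p$ in the grid, $\hat\mu(I_p)\le1/\kappa$. For this $p$, the data processing inequality gives
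$$D(\mu_p\|\hat\mu)\ge\mu_p(I_p)\log\kappa-\log2=(1-o(1))L .\qquad∎$$

### A.6 Proof of Theorem 6.1

*Step 1: the integrated likelihood.* Let $n/2\le m\le n$, and evaluate all counts at $m$. Under (6.1), crossing number $l$ of an undirected edge $\{i,j\}$ with $i\ne j$ has numerator $l-1+\eta$. The only exception is a move from $i$ to $u(i)$, which has numerator $l-2+\eta$ and $l\ge2$. Hence
$$Q_m=\frac{\prod_{i<j}(\eta)_{K_{ij}}\ \prod_i2^{N_{ii}}(\eta/2)_{N_{ii}}}{\prod_i2^{N_i}(k\eta/2)_{N_i}}\ \exp\Big(-\sum_ic_i\Big),$$
where
$$c_i=\sum_{l=2}^{K_{i,u(i)}}1\{\text{crossing }l\text{ of }\{i,u(i)\}\text{ leaves }i\}\,\log\frac{l-1+\eta}{l-2+\eta}.$$
The logarithm is $O(L)$ for $l=2$, and equals $1/l+O(l^{-2})$ for $l\ge3$. By (A.3),
$$\log Q_m=\sum_{i,j}N_{ij}\log\frac{K_{ij}}{2N_i}-\frac12\Big[\sum_{i<j}\log(1+K_{ij})+\sum_i\log\frac{1+N_{ii}}{1+N_i}\Big]-\sum_ic_i+O(L).\tag{A.7}$$

*Step 2: reversal of excursions.* Fix $i$, and cut $X^{m+1}$ at its visits to $i$. By Assumption 6.1, reversing any completed excursion preserves the probability of the path. Condition on the path up to such reversals. This fixes $u(i)$ and all the $K_{ij}$, and the orientations of the excursions are independent and fair.

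Let $j\ne i$. A completed excursion crosses $\{i,j\}$ at most twice. If it crosses twice, it does so first outward and then inward. If it crosses once, the direction is fair. The initial and final pieces of the path add at most one inward and one outward crossing. This has two consequences.

First, the conditional mean of $c_i$ is $\frac12\log(1+K_{i,u(i)})+O(L)$.

Second, $\mathbb E\chi_{ij}\le2$, where $\chi_{ij}=(N_{ij}-N_{ji})^2/K_{ij}$ and $0/0=0$. The chi-squared bound gives
$$0\le N_{ij}\log\frac{2N_{ij}}{K_{ij}}+N_{ji}\log\frac{2N_{ji}}{K_{ij}}\le\chi_{ij}.$$
Also, either $N_{ij}\ge K_{ij}/4$ or $\chi_{ij}\ge K_{ij}/4$. Therefore
$$0\le\log(1+K_{ij})-\log(1+N_{ij})\le\log(4+4\chi_{ij}).$$

Combining these bounds with (A.7), (A.4) and Lemma A.4, we get
$$\Delta(m)=\frac12\,\mathbb E\sum_i\widetilde\psi_i\,1\{\tau_i\le m\}+O(L).$$
Here
$$\widetilde\psi_i=\frac12\sum_{j\ne i}\log(1+g_iM_{ij})+\log\frac{1+g_iM_{ii}}{1+g_i}+\log(1+g_iM_{i,u(i)}),$$
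which does not depend on $m$.

*Step 3: upper bound.* Take a sequence of reversible chains and a subsequence as in Lemma A.5. For $i\in B$,
$$\widetilde\psi_i\le\Big(\frac{|B|-1}2+1\{u(i)\in B\}\Big)\log n+O(1).$$
Write $\mathcal W=(n-w,n]$. If $\tau_B\in\mathcal W$, then the first state visited in $B$ is entered from outside $B$. Hence
$$\sum_{i\in B}\mathbb P(u(i)\in B,\ \tau_i\in\mathcal W)\le\sum_{i\in B}\mathbb P(\tau_i\in\mathcal W)-\mathbb P(\tau_B\in\mathcal W).$$
Lemmas A.1(i) and A.5(ii) now give
$$\limsup\frac{n\rho_n(\widehat M)}{\log n}\le\frac12\sum_B\Big[\binom{|B|+1}2-1\Big]f_B(1).\tag{A.8}$$

By reversibility, the chain killed at $i$ is self-adjoint in $L^2(\pi)$. Thus $\mathbb P(H_i>t)=\sum_l\omega_l\zeta_l^t$, where $\omega_l\ge0$, $\sum_l\omega_l\le1$ and $\zeta_l\in[-1,1]$. For even $0<t<t'$ we have $\zeta^t-\zeta^{t'}\le(t'-t)/(et)$. Passing to the limit gives $f_B(1)\le1/e$.

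If $J=1$, then $f_B=0$. If $J\ge2$, convexity shows that the brackets in (A.8) sum to at most $\binom k2-1=(k-2)(k+1)/2$. This proves the upper bound.

*Step 4: lower bound.* Use the construction in Section A.3.2 with $r=1$, $G=-1$ and $b=k-1$, making two changes.

First, set $\Theta_{ij}=z_{ij}/\sum_lz_{il}$. Here $z$ is symmetric with $z_{11}=1$, and its other $\binom k2-1$ free entries are independent and uniform on $[1,2]$. Second, let the chain enter the block according to the stationary law of $\Theta$. The resulting chain is irreducible and reversible. Inequality (A.5) still holds, with $Y$ now stationary.

All entries of $\Theta$ are at least $1/(2b)$, so the estimator in Lemma A.6 has mean squared error $O(1/\ell)$. Replacing it by a nearest point of the present family at most doubles the error. On this family $z$ is a Lipschitz function of $\Theta$, because
$$z_{1j}=\Theta_{1j}/\Theta_{11},\qquad z_{ij}=z_{1i}\Theta_{ij}/\Theta_{i1}.$$
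Hence $z$ can also be estimated with mean squared error $O(1/\ell)$. The entropy argument of Lemma A.6 gives
$$\sum_{l\le\ell}I(\Theta;Y_{l+1}|Y^l)\ge I(\Theta;Y^{\ell+1})-\log b\ge\frac12\Big[\binom k2-1\Big]\log\ell-O(1).$$
Insert this in (A.5) with $\ell=\lfloor\varepsilon^2n\rfloor$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives the constant $(k-2)(k+1)/(4e)$. ∎
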